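\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\cqfd{\mbox{}\nolinebreak\hfill$\Box$\medbreak\par}
\newenvironment{pf}{\noindent\textbf{Proof:}}{\cqfd}

\newcommand{\pu}{{\rm PU}}
\newcommand{\su}{{\rm SU}}
\newcommand{\U}{{\rm U}}
\newcommand{\tr}{{\rm Tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CH}[1]{{{\bf H}^{#1}_{\C}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Control words and finiteness]{Control words and finiteness for complex hyperbolic reflection lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a discrete irreducible subgroup of $\pu(n,1)$, $n\ge2$, generated by complex reflections is normal in a lattice as soon as a fixed finite set of control words is quasi-unipotent. It is itself a lattice if the product of the generators has an isolated fixed point. The lattices that arise exist only in bounded dimension, and they form finitely many commensurability classes. They include all Deligne-Mostow lattices and the 22 non-arithmetic classes of Deraux, Parker and Paupert.
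\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to explain why the control word method produces lattices in $\pu(n,1)$, and to show that it can produce only finitely many commensurability classes. We assume $n\geq 2$ throughout.

It is not known whether $\pu(n,1)$ contains infinitely many commensurability classes of non-arithmetic lattices, nor whether it contains any for $n\ge4$. The first examples are due to Mostow~\cite{mostow} and Deligne-Mostow~\cite{DM}. Deraux, Parker and Paupert~\cite{DPP} listed 22 classes for $n=2$, and Yu~\cite{yu} has added one. For $n=3$ there is a Deligne-Mostow class and a class found by Deraux~\cite{deraux}.

The groups in~\cite{DPP} are generated by three complex reflections. They were selected by asking that $R_iR_j$, $R_1R_2R_3$, $R_1R_2R_3R_2^{-1}$ and a few similar \emph{control words} be non-loxodromic. This is presented in section~3 of~\cite{DPP} as a heuristic, and the lattice property is then checked group by group on a computer. The control words are all represented by simple closed curves on a sphere with four punctures, which suggests the following definition.

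Let $R_1,\dots,R_k\in\U(n,1)$ be complex reflections of finite, possibly different, orders. View them as a representation of the fundamental group $F_k$ of a plane with $k$ punctures. A word in $F_k$ is {\bf simple} if it is represented by a simple closed curve. A matrix is {\bf quasi-unipotent} if its eigenvalues are roots of unity. We call the tuple {\bf admissible} if it generates a discrete group in which every simple word is quasi-unipotent, and {\bf irreducible} if it preserves no proper non-zero subspace of $\C^{n+1}$. When the group lies in a lattice, quasi-unipotent is the same as non-loxodromic. In a general discrete group it also excludes screw parabolic elements with an irrational angle.

Our first result says that finitely many control words are enough.

\begin{thm}\label{thm:words}
For every $k$ there is a finite set $W_k$ of simple words with the following property, for all $n$. If $k$ complex reflections in $\U(n,1)$ generate a discrete group and the words in $W_k$ are quasi-unipotent, then the tuple is admissible.
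\end{thm}

The second says that control words force finite covolume.

\begin{thm}\label{thm:lattice}
Let $\Gamma\subset\pu(n,1)$ be generated by an irreducible admissible tuple. Then the normalizer of $\Gamma$ is a lattice. If $R_1\cdots R_k$ has an isolated fixed point in $\CH n$, then $\Gamma$ is a lattice.
\end{thm}

The normalizer is needed in general, since some admissible triples generate normal subgroups of infinite index in Livn\'e lattices, see~\cite{parker}. Our main result is a complex counterpart of the finiteness of the list of Coxeter simplices in real hyperbolic spaces of dimension at least three.

\begin{thm}\label{thm:finite}
\begin{enumerate}
\item For given $n$ and $k$, there are only finitely many irreducible admissible $k$-tuples in $\U(n,1)$, up to conjugation.
\item There is an $n_0$ such that $\U(n,1)$ contains no irreducible admissible tuple, of any length, for $n\ge n_0$.
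\item The lattices of Theorem~\ref{thm:lattice}, for all $n$ and $k$ together, form finitely many commensurability classes.
\end{enumerate}
\end{thm}

Nothing is assumed about arithmeticity, trace fields or the orders of the reflections. The classes in part~(3) include those of all Deligne-Mostow lattices and the 22 classes of~\cite{DPP}, see section~\ref{sec:examples}. In particular $n_0\geq 10$.

The algorithm in section~4 of~\cite{DPP} runs through the Hurwitz transforms of the generating triple, and its first assumption requires every pair of reflections that it meets to satisfy a braid relation. The next statement therefore applies to every discrete irreducible group on which that algorithm terminates.

\begin{cor}\label{cor:dpp}
Let $R_1,R_2,R_3$ generate a discrete irreducible group $\Gamma\subset\pu(2,1)$. Suppose that $R_1R_2R_3$ has an isolated fixed point in $\CH2$, and that in every Hurwitz transform of the triple any two reflections satisfy a braid relation. Then $\Gamma$ is a lattice. Up to conjugation there are only finitely many such triples.
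\end{cor}

These results do not settle the two open questions above, because we do not show that every non-arithmetic lattice comes from an admissible tuple. They show that an infinite family, or examples in very large dimension, cannot come from such tuples. We do not compute $W_k$ or $n_0$.

Earlier finiteness results concern particular families. Mostow~\cite{mostow88} determined the discrete Deligne-Mostow groups. Equilateral triangle groups were treated by Parker~\cite{parker} and Parker-Paupert~\cite{PP}, by solving equations in roots of unity. With the same method, Liao and Parker~\cite{LP} recently classified the discrete $(p_1,p_2,p_3;p_4)$-triangle groups in which $R_1R_2R_3$ is elliptic. Representations in which no simple curve is loxodromic were studied, without discreteness, by Deroin-Tholozan~\cite{DT} and Tholozan-Toulisse~\cite{TT}. For triples, finite Hurwitz orbits correspond to algebraic solutions of the sixth Painlev\'e equation, see~\cite{boalch},~\cite{LT}. We use no classification of such orbits.

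We prove Theorem~\ref{thm:words} in section~\ref{sec:words}, using Laurent's theorem on torsion points (compare Whang~\cite{whang}). In section~\ref{sec:orbits} we show that admissible tuples have Hurwitz orbits of bounded size. As in Landesman-Litt~\cite{LL}, a finite orbit gives a local system on a finite cover of a moduli space of punctured spheres. In section~\ref{sec:lattice} we show that it has a period map which dominates the ball quotient, and this bounds the covolume. The dimension is bounded in section~\ref{sec:dimension}, by a Ramsey argument in the spirit of Hoffman's work on line graphs~\cite{hoffman}.

\section{Groups generated by complex reflections}

\subsection{Hurwitz moves}

Let $V=\C^{n+1}$ carry a Hermitian form of signature $(n,1)$. A complex reflection is a map
$$
R(x)=x-(1-\zeta)\ip xr r,\qquad \ip rr=1,
$$
where $\zeta\neq1$ is a root of unity. We call $r$ its {\bf root}. The {\bf diagram} of a tuple is the graph joining non-orthogonal roots, and we call the tuple connected if its diagram is. A tuple is irreducible if and only if it is connected and its roots span $V$. In that case it has an irreducible subtuple of length $n+1$, obtained by repeatedly adding a root which is neither in nor orthogonal to the span of those already chosen.

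Let $x_1,\dots,x_k$ be the standard generators of $F_k$. The braid group $B_k$ acts on $F_k$, fixing $x_1\cdots x_k$. On tuples it acts by the {\bf Hurwitz moves}
$$
(\dots,R_i,R_{i+1},\dots)\longmapsto(\dots,R_iR_{i+1}R_i^{-1},R_i,\dots)
$$
and their inverses. The tuples obtained in this way are the Hurwitz {\bf transforms} of the given one. For a non-empty $I\subset\{1,\dots,k\}$, let $x_I$ be the product of the $x_i$, $i\in I$, in increasing order. With curves oriented positively, the simple words are the conjugates of the elements $\beta(x_I)$, $\beta\in B_k$. We call $|I|$ the {\bf size} of such a word.

Any subtuple can be moved unchanged to the front or to the back by Hurwitz moves. So the simple words of a given size form one $B_k$-orbit of conjugacy classes. Also, $(R_2,\dots,R_k,R_1)$ is conjugate to a transform of $(R_1,\dots,R_k)$. Hence transforms, subtuples and cyclic rotations of admissible tuples are admissible.

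\begin{lem}\label{lem:spread}
Let $J$ be a non-empty block at the front or back of a connected $k$-tuple. After a number of Hurwitz moves bounded in terms of $k$, none involving $J$, every other root is non-orthogonal to some root of $J$.
\end{lem}

\begin{pf}
Call a root outside $J$ \emph{far} if it is orthogonal to all roots of $J$, and \emph{near} otherwise. If far roots exist, there are a near root $r$ and a far root $s$ with $\ip rs\ne0$. Choose them as close as possible in the tuple. In the interval that they bound, all other pairs of a near and a far reflection commute, so we can make $r$ and $s$ adjacent without changing any root. One more move keeps $r$ and replaces $s$ by $s+cr$ with $c\neq0$. This reduces the number of far roots.
\end{pf}

\subsection{Parameters}

Consider any tuple of invertible linear maps $R_i=1-r_i\otimes\ell_i$, and put $a_{ij}=\ell_i(r_j)$ and $\zeta_i=1-a_{ii}$. We have
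$$
\tr\bigl((1-R_{i_1})\cdots(1-R_{i_m})\bigr)=a_{i_1i_2}a_{i_2i_3}\cdots a_{i_mi_1}.
$$
These {\bf cyclic products} generate the invariants of the matrix $A=(a_{ij})$ under conjugation by diagonal matrices. Let $\X$ be the affine variety whose coordinate ring is generated by the cyclic products and the $\zeta_i^{-1}$. The trace of any word, minus the dimension, is a regular function on $\X$. So $B_k$ acts on $\X$, and the eigenvalues other than $1$ of a word depend only on the point of $\X$. We define characteristic polynomials on $\X$ by taking for the $r_i$ the standard basis of $\C^k$. An irreducible tuple in $\U(n,1)$ is determined up to conjugation by its point of $\X$, since it is determined by its character and its invariant Hermitian form is unique up to scale.

The next lemma is essentially due to Lin and Sturmfels~\cite{LS}.

\begin{lem}\label{lem:minors}
The map that sends a point of $\X$ to the characteristic polynomials of all the $x_I$ has finite fibres.
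\end{lem}

\begin{pf}
The identity $1-R_1\cdots R_m=\sum_i(R_1\cdots R_{i-1}r_i)\otimes\ell_i$ shows that the principal minor $\det A_I$ is the determinant of $1-x_I$ on the span of the $r_i$, $i\in I$. So the characteristic polynomials determine the principal minors. By Hilbert's criterion for the finiteness of a graded ring over a subring, it is enough to show that all cyclic products vanish when all principal minors do.

If not, take a shortest non-zero cyclic product, with index set $I$. Any other non-zero entry of $A_I$ would give a shorter one. So $\det A_I$ is this cyclic product up to sign, a contradiction.
\end{pf}

\begin{lem}\label{lem:pairs}
Let $T$ be a set of $s$ complex numbers. Up to conjugation, the number of irreducible $k$-tuples in $\U(n,1)$ whose simple words of size at most $2$ have all their eigenvalues in $T$ is bounded in terms of $k$ and $s$.
\end{lem}

\begin{pf}
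By Lemma~\ref{lem:spread} it is enough to count tuples with $\ip{r_i}{r_1}\neq0$ for all $i$. Scale the roots so that these numbers are positive. Since
$$
\tr(R_iR_j)=n-1+\zeta_i+\zeta_j+(1-\zeta_i)(1-\zeta_j)|\ip{r_i}{r_j}|^2,
$$
there are boundedly many choices for the $\zeta_i$ and the $|\ip{r_i}{r_j}|$. For $1<i<j$ the word $x_1x_ix_1^{-1}x_j$ is simple, so the same holds for
$$
|\ip{R_1r_i}{r_j}|=\bigl|\ip{r_i}{r_j}-(1-\zeta_1)\ip{r_i}{r_1}\ip{r_1}{r_j}\bigr|.
$$
Once these choices are made, $\ip{r_i}{r_j}$ lies on two circles with distinct centers, and has at most two possible values.
\end{pf}

\begin{lem}\label{lem:ranktwo}
Let $g\in\U(n,1)$ be such that $g-1$ has rank at most $2$, the eigenvalues of $g$ have modulus one, and $\det g$ is a root of unity. Then $g$ is quasi-unipotent, or it is elliptic of infinite order in $\pu(n,1)$.
\end{lem}

\begin{pf}
The eigenvalues are $\lambda,\lambda',1,\dots,1$, with $\lambda\lambda'=\det g$. If two of $\lambda,\lambda',1$ coincide, all are roots of unity. Otherwise $g$ is diagonalizable, hence elliptic, and it is quasi-unipotent if it has finite order in $\pu(n,1)$.
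\end{pf}

\subsection{Examples}\label{sec:examples}

Suppose that two reflections in a discrete group satisfy a braid relation. Then a power of their product commutes with both, so it has both roots as eigenvectors, with eigenvalues of modulus one. By Lemma~\ref{lem:ranktwo} the product is quasi-unipotent. Hence the triples of Corollary~\ref{cor:dpp} are admissible. This covers the sporadic and Thompson lattices, by section~5.2 of~\cite{DPP}.

Now consider a Deligne-Mostow lattice with weights $\mu_0\le\dots\le\mu_{n+2}$ of sum $2$. Put the last point at infinity, and let the point of weight $\mu_0$ move around the others. Since $\mu_0+\mu_i<1$ for $i\le n+1$, this gives an irreducible tuple of $n+1$ complex reflections, normalized by the pure monodromy group. Moving a point along a simple curve is a product of two commuting Dehn twists, and Dehn twists have quasi-unipotent monodromy. So the tuple is admissible.

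\section{Control words}\label{sec:words}

We use Laurent's theorem~\cite{laurent}: an irreducible subvariety of $(\C^*)^m$ in which torsion points are Zariski dense is a translate of a subtorus by a torsion point.

For a set $W$ of simple words, let $T(W)\subset\X$ be the set of points at which all words of $W$ are quasi-unipotent. Call an irreducible closed subvariety $Z\subset\X$ {\bf special} if $T(W)\cap Z$ is Zariski dense in $Z$ for every finite $W$. In an algebraic closure of $\C(Z)$, let $E$ be the multiplicative group generated by the eigenvalues of all simple words. Let $E_0\subset E$ be generated by the eigenvalues of the $x_I$.

\begin{lem}\label{lem:special}
If $Z$ is special, every element of $E$ has a positive power in $E_0$.
\end{lem}

\begin{pf}
Let $W$ be a finite set of simple words containing the $x_I$. Their eigenvalues define a map from a finite irreducible cover of $Z$ to a torus. By Lemma~\ref{lem:minors} the closure of the image has dimension $\dim Z$, and by Laurent's theorem it is a torsion translate of a subtorus. So these eigenvalues generate a group of rank $\dim Z$, whatever $W$ is.
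\end{pf}

\begin{pf} (of Theorem~\ref{thm:words})
Choose a finite set $W_k$ of simple words, containing the $x_I$, for which the Zariski closure of $T(W_k)$ is minimal. Enlarging $W_k$ does not change this closure, so its irreducible components are special. Let $\tau\in T(W_k)$, and let $Z$ be a component through $\tau$. The elements of $E$ are units in the integral closure of $\C[Z]$, and evaluation at $\tau$ extends to that ring. It sends $E_0$ to roots of unity, hence also $E$, by Lemma~\ref{lem:special}. So every simple word is quasi-unipotent at $\tau$.
\end{pf}

\section{Hurwitz orbits}\label{sec:orbits}

In this section we fix $n$ and $k$ and prove the following.

\begin{prop}\label{prop:orbits}
There is a $d$ such that the transforms of any irreducible admissible $k$-tuple in $\U(n,1)$ fall into at most $d$ conjugacy classes.
\end{prop}

\subsection{Limits of admissible tuples}

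Discreteness enters through the next lemma, a variant of the classical results on algebraic limits of discrete groups.

\begin{lem}\label{lem:limit}
Let $w$ be a simple word of size at most $2$. Any limit of eigenvalues of $w$ along a sequence of irreducible admissible tuples is a root of unity.
\end{lem}

\begin{pf}
Write $\rho_\nu:F_k\to\U(n,1)$ for the tuples and $\Gamma_\nu$ for their images in $\pu(n,1)$. By Theorem~1.4 of~\cite{BF}, if $S$ is a finite set of isometries of a $\delta$-hyperbolic geodesic space and $S\cup S^2$ contains no loxodromic element, then some point is moved by all of $S$ a distance bounded in terms of $\delta$. So after conjugating and passing to a subsequence, $\rho_\nu$ converges to a representation $\rho$.

We claim that no sequence of non-trivial elements $\gamma_\nu\in\Gamma_\nu$ tends to the identity. Otherwise, let $\mathfrak n_\nu(j)$ be the Lie algebra generated by the logarithms of the conjugates of $\gamma_\nu$ by words of length at most $j$. For $j\le\dim\pu(n,1)$ and $\nu$ large it is nilpotent, by the Zassenhaus lemma (Theorem~8.16 of~\cite{raghunathan}). For some $j$ in this range we have $\mathfrak n_\nu(j)=\mathfrak n_\nu(j+1)$, so $\Gamma_\nu$ normalizes a non-trivial connected nilpotent subgroup. Either the fixed set of this subgroup in $\CH n$ is a non-empty proper complex subspace, or the subgroup fixes exactly one or two boundary points. In both cases $\Gamma_\nu$ is reducible, which proves the claim.

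It follows that the image of $\rho$ in $\pu(n,1)$ has no elliptic element of infinite order, since such an element has non-trivial powers arbitrarily close to the identity. Each $\rho(x_i)-1$ has rank at most one, so $\rho(x_i)$ is unipotent or elliptic, and its eigenvalues are roots of unity. Now apply Lemma~\ref{lem:ranktwo} to $\rho(w)$.
\end{pf}

\subsection{Closed invariant sets of torsion points}

The first half of the following proof is a standard argument on zero-dimensional flows, see~\cite{AGW}.

\begin{lem}\label{lem:torus}
Let a finitely generated group $G$ act by automorphisms on a compact abelian Lie group. Let $K$ be a closed invariant subset consisting of torsion points. Then a subgroup of finite index in $G$ fixes $K$ pointwise.
\end{lem}

\begin{pf}
All orbits in $K$ are finite. By compactness it is enough to show that each $x\in K$ has a neighborhood in $K$ fixed pointwise by a subgroup of finite index. Passing to the stabilizer of $x$ and translating, we may assume $x=0$. Fix a finite symmetric generating set of $G$. Choose a small open ball $B$ about $0$ such that $B$ and its images under the generators lie in one exponential chart. Since $K$ is countable, we may assume that $\partial B$ misses $K$.

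We claim that points of $K$ close enough to $0$ have their whole orbit in $B$. Otherwise there are $y_\nu\to0$ in $K$ and shortest words $g_\nu$ with $z_\nu=g_\nu y_\nu\notin B$. The lengths of the $g_\nu$ tend to infinity, and we may assume that $z_\nu\to z\notin B$. Let $m$ be the size of the orbit of $z$. We may also assume that the leftmost $m$ letters of $g_\nu$ form a fixed word $h$. There is a word $g$ of length less than $m$ with $gh^{-1}z=z$. Then $gh^{-1}g_\nu$ is shorter than $g_\nu$, so $gh^{-1}z_\nu\in B$. In the limit $z\in\overline B\cap K\subset B$, a contradiction.

So for $y\in K$ close to $0$, the vector $\log y$ has a bounded orbit under the linear action of $G$. This vector is rational, so its orbit is finite. The vectors with finite orbit form a linear subspace, which is fixed pointwise by a subgroup of finite index.
\end{pf}

\begin{pf} (of Proposition~\ref{prop:orbits})
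Let $\mathcal D\subset\X$ be the set of irreducible admissible tuples in $\U(n,1)$, and let $Z$ be one of the finitely many components of its Zariski closure. Then $Z$ is special, and its stabilizer $B'$ has finite index in $B_k$. Put $L_0=\C(Z)(E_0)$ and $L=\C(Z)(E)$.

We first show that $E$ is finitely generated. We use the fact that the units on an irreducible affine variety are finitely generated modulo constants. An eigenvalue $\chi$ of a simple word has degree at most $k$ over $L_0$, and has a power in $L_0$ by Lemma~\ref{lem:special}. By Kummer theory $\chi^{k!}\in L_0$, and it is a unit on the normalization of $Z$ in $L_0$. So $L$ is a finite Galois extension of $\C(Z)$.

Let $Y$ be the normalization of $Z$ in $L$. Since $B'$ permutes the characteristic polynomials of simple words, its elements lift to $Y$, and all the lifts form a finitely generated group $G$. The eigenvalues of simple words are units on $Y$, and they form finitely many $G$-orbits. Take a finite set of units that meets all these orbits and generates the units modulo constants. After adjoining finitely many constants, the group that it generates is stable under the generators of $G$. This group contains $E$, so $E$ is finitely generated.

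Let $E_2\subset E$ be generated by the eigenvalues of the simple words of size at most $2$. Evaluation at a point of $Y$ above $\mathcal D$ is an element of ${\rm Hom}(E_2,S^1)$. Let $K$ be the closure of the set of these elements. It is $G$-invariant, and by Lemma~\ref{lem:limit} it consists of torsion points. By Lemma~\ref{lem:torus} it is fixed pointwise by a subgroup $G_1$ of finite index.

The eigenvalues of the simple words of size at most $2$ form a finite number $s$ of $G_1$-orbits. So at any point of $\mathcal D\cap Z$ they take at most $s$ values. These values are the same for all transforms of the point, and Lemma~\ref{lem:pairs} gives the result.
\end{pf}

\section{The lattice property}\label{sec:lattice}

The normalizer in $\pu(n,1)$ of a discrete irreducible group is discrete. Indeed it is closed, and its identity component centralizes the group, so is trivial by Schur's lemma.

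Put $N=n+1$. Let $\rho:F_N\to\U(n,1)$ be an irreducible admissible tuple of length $N$, with image $\Gamma$ in $\pu(n,1)$. Let $P$ be a subgroup of index at most $d$ in the pure braid group that fixes the conjugacy class of $\rho$. For $\beta\in P$ there is $g_\beta\in\U(n,1)$, unique up to a scalar, with $\rho\circ\beta=g_\beta\,\rho\, g_\beta^{-1}$. Let $\Lambda\subset\pu(n,1)$ be generated by $\Gamma$ and the $g_\beta$. It normalizes $\Gamma$, so it is discrete.

\begin{prop}\label{prop:volume}
The group $\Lambda$ is a lattice of covolume at most $C_nd$, where $C_n$ depends only on $n$.
\end{prop}

\subsection{Results from Hodge theory}

By a variation we mean a polarized complex variation of Hodge structure. Its Hodge decomposition $\bigoplus V^p$ is orthogonal for a flat Hermitian form, which is definite of sign $(-1)^p$ on $V^p$. We use the following known results.

\begin{thm}\label{thm:hodge}
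Let $U$ be the complement of a simple normal crossing divisor in a smooth projective variety $\overline U$.
\begin{enumerate}
\item Let $\rho$ be an irreducible representation of $\pi_1(U)$ with unitary determinant, whose local monodromies have eigenvalues of modulus one. There is a continuous family of representations $\rho_t$, $|t|=1$, with $\rho_1=\rho$, having the same determinant and the same conjugacy classes of local monodromy as $\rho$. If all $\rho_t$ are isomorphic to $\rho$, then $\rho$ is the monodromy of a variation.
\item Every variation on $U$ is an orthogonal sum of variations with irreducible monodromy.
\item Suppose that a variation has period domain $D$ and discrete torsion-free monodromy group $\Lambda$. Then it extends to the open set $U^+\subset\overline U$ of points with trivial local monodromy, and the period map $U^+\to\Lambda\backslash D$ is proper.
\end{enumerate}
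\end{thm}

The family in~(1) is obtained by multiplying the Higgs field of the tame harmonic bundle of $\rho$ by $t$. The harmonic bundle is provided by Mochizuki~\cite{mochizuki}, and the statement about local monodromy is Simpson's local correspondence~\cite{simpson}. See also section~8 of~\cite{CS} and section~5 of~\cite{CDY}. Part~(2) is Proposition~1.13 of~\cite{deligne}, and part~(3) is in section~9 of~\cite{griffiths}.

\subsection{Construction of the variation}

For $\beta\in P$, write $\beta(x_1)=w_\beta x_1w_\beta^{-1}$, where $w_\beta$ is made unique by asking that its exponent sum in $x_1$ be zero. Then $w_{\beta\beta'}=\beta(w_{\beta'})w_\beta$. If we normalize $g_\beta$ by $g_\beta r_1=\rho(w_\beta)r_1$, we therefore get an extension
$$
\rho:F_N\rtimes P\longrightarrow\U(n,1).
$$
The full twist acts on $F_N$ by an inner automorphism, so we may assume that it lies in $P$ without changing $\Lambda$.

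Let $\M$ be the moduli space of $N+2$ distinct points $u_1,\dots,u_N,z,\infty$ on the sphere. It has dimension $n$. The configurations $(u_1,\dots,u_N,z)$ in $\C$ up to translation form the space $\M\times\C^*$. The group $F_N\rtimes P$ is the fundamental group of a cover $U\times\C^*$, where $U\to\M$ has degree at most $d$, and $F_N$ corresponds to moving $z$. The local monodromies at infinity are products of commuting powers of Dehn twists, and a power of every Dehn twist occurs in a suitable compactification.

\begin{lem}\label{lem:vhs}
The representation $\rho$ is the monodromy of a variation on $U\times\C^*$.
\end{lem}

\begin{pf}
Let $T_I'$ be the Dehn twist about the standard curve enclosing $z$ and the $u_i$, $i\in I$. Let $T_I$ be the twist about the curve inside it that encloses only these $u_i$. They commute, and $T_I'T_I^{-1}=x_I^{\pm1}$. Every Dehn twist has one of these forms after conjugation and Hurwitz moves.

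The twist $T_I'$ fixes $x_i$ for $i\in I$. After moving these generators to the front, it conjugates the other generators by $x_I^{\pm1}$. Take $m$ sufficiently divisible and put $g=\rho(T_I'^{\,m})$. Then $gr_i=\alpha_ir_i$ for $i\in I$, and $gr_j=\alpha_j\rho(x_I)^{\pm m}r_j$ for $j\notin I$. All the $\alpha$'s have modulus one because roots are unit vectors. So $g$ is triangular in the basis of roots, with eigenvalues of modulus one. The eigenvalues of $\rho(T_I^m)$ then also have modulus one, and Theorem~\ref{thm:hodge}(1) applies.

Each $x_i$ is a local monodromy, so $\rho_t(x_i)$ is conjugate to $R_i$. Thus the restrictions of the $\rho_t$ to $F_N$ give a path in $\X$. The commuting matrices $\rho_t(T_I'^{\,m})$ and $\rho_t(T_I^m)$ have constant eigenvalues, so by continuity $\rho_t(x_I)$ has too. By Lemma~\ref{lem:minors} the path is constant. So $\rho_t$ and $\rho$ are isomorphic on the normal subgroup $F_N$, on which $\rho$ is irreducible. Hence $\rho_t\cong\chi_t\otimes\rho$ for a character $\chi_t$. Comparing traces shows that $\chi_t$ is continuous in $t$, and comparing determinants gives $\chi_t^N=1$. So $\chi_t$ is trivial.
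\end{pf}

\subsection{The period map}

Restrict the variation to $U$. By irreducibility its polarization is a multiple of the given Hermitian form, and its non-zero Hodge numbers are consecutive. They are therefore $(a,1,b)$ with $a+b=n$ and $a,b\geq0$, and the middle piece is a negative line.

By Selberg's lemma there is a torsion-free group $\Lambda_1\subset\su(n,1)$ that maps isomorphically onto a subgroup of finite index in $\Lambda$. Let $U_1\to U$ be the corresponding cover. After twisting by a unitary character, the variation on $U_1$ has monodromy group $\Lambda_1$. Choose a normal crossing compactification of $U_1$ that maps to the Deligne-Mumford compactification $\overline\M$, and let
$$
\Phi:U_1^+\longrightarrow\Lambda_1\backslash D
$$
be the proper period map of Theorem~\ref{thm:hodge}(3).

\begin{lem}\label{lem:dominant}
The map $\Phi$ has rank $n$ at a general point.
\end{lem}

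\begin{pf}
Let $\Sigma\subset U_1^+$ be the preimage of the boundary divisors of $\overline\M$ along which $z$ and $\infty$ lie on different components. Along such a divisor we pinch a curve that encloses $z$ and the $u_i$, $i\in I$, with $0<|I|<N$. Loops near the divisor preserve this curve. Up to conjugation and Hurwitz moves, their monodromy therefore normalizes $\langle R_i:i\in I\rangle$, and so preserves the span of the $r_i$, $i\in I$.

Thus on each irreducible component of $\Sigma$ the variation has reducible monodromy. By Theorem~\ref{thm:hodge}(2) it splits there, and the negative line lies in a proper flat subspace. So there are countably many proper subspaces of $V$ which between them contain the negative lines of all Hodge structures above $\Phi(\Sigma)$.

On the universal cover of $U$ the negative line varies real analytically, and its values span $V$ by irreducibility. So the set of points at which it lies in a given proper subspace has measure zero. Hence there is $x\in U_1$ with $\Phi(x)\notin\Phi(\Sigma)$.

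Suppose that $\Phi$ has rank less than $n$ everywhere. Then the fibre through $x$ has an irreducible component of positive dimension containing $x$. This component is compact and disjoint from $\Sigma$. The functions $(u_i-z)/(u_j-z)$ are holomorphic outside $\Sigma$, so they are constant on it. But they separate the points of $\M$, and $U_1\to\M$ is finite. This is a contradiction.
\end{pf}

\begin{pf} (of Proposition~\ref{prop:volume})
The image of $d\Phi$ is a space of pairs $(\alpha,\beta)\in{\rm Hom}(\C^a,\C)\oplus{\rm Hom}(\C,\C^b)$, any two of which satisfy the integrability condition $\beta\alpha'=\beta'\alpha$. If it contains a pair with $\alpha\ne0$ and $\beta\neq0$, it is a line. Otherwise it lies in one summand. So by Lemma~\ref{lem:dominant} we have $a=n$ or $b=n$, and $D$ is the ball with one of its two complex structures. Being proper and of rank $n$, the map $\Phi$ is surjective.

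Cover $\overline\M$ by finitely many polydiscs, each relatively compact in a larger one that meets $\M$ in a product of discs and punctured discs. By the Schwarz lemma, over each of them the pull-back of the volume form of $\CH n$ is at most a universal constant times the product of the Poincar\'e area forms. This product is integrable on the smaller polydisc. So
$$
{\rm Vol}(\Lambda_1\backslash\CH n)\le C_n\deg(U_1\to\M)\le C_n\,d\,[\Lambda:\Lambda_1],
$$
which gives the result.
\end{pf}

\subsection{Finiteness in a fixed dimension}

\mbox{}\medskip

\begin{pf} (of Theorem~\ref{thm:lattice})
After Hurwitz moves we may assume that $(R_1,\dots,R_N)$ is irreducible. Let $\Gamma'$ be the group that it generates. Let $P$ be the group of pure braids on the first $N$ strands that fix the conjugacy class of the whole $k$-tuple. By Proposition~\ref{prop:orbits} its index is at most $d=d(n,k)$. For $\beta\in P$, the element $g_\beta$ conjugates the $k$-tuple to its transform, so it normalizes $\Gamma$ and commutes with $R_1\cdots R_k$.

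Hence the normalizer of $\Gamma$, which is discrete, contains the lattice $\Lambda$ that Proposition~\ref{prop:volume} attaches to $\Gamma'$ and $P$. So it is a lattice of covolume at most $C_nd$, commensurable with the normalizer of $\Gamma'$. If $R_1\cdots R_k$ has an isolated fixed point, then the $g_\beta$ fix that point and form a finite group. So $\Gamma'$ has finite index in $\Lambda$, and $\Gamma$ is a lattice.
\end{pf}

\begin{pf} (of Theorem~\ref{thm:finite}(1) and Corollary~\ref{cor:dpp})
By Wang's theorem~\cite{wang}, for $n\ge2$ the group $\pu(n,1)$ has only finitely many conjugacy classes of lattices of bounded covolume. So there are finitely many possible normalizers. Each is finitely generated, so only finitely many roots of unity occur as eigenvalues in its adjoint representation. This leaves finitely many choices for the $\zeta_i$ and for the ratios of the eigenvalues of each $x_I$, hence for the characteristic polynomials of the $x_I$. Part~(1) now follows from Lemma~\ref{lem:minors}. The corollary follows from this, Theorem~\ref{thm:lattice} and section~\ref{sec:examples}.
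\end{pf}

\section{Bounding the dimension}\label{sec:dimension}

We have just seen that every lattice of Theorem~\ref{thm:lattice} is commensurable with one that comes from a tuple of length $n+1$. So part~(3) of Theorem~\ref{thm:finite} follows from parts~(1) and~(2), and in part~(2) we may assume $k=n+1$.

In this section all tuples have linearly independent roots. We call a tuple {\bf semidefinite} if the span of its roots is positive semidefinite, and {\bf hyperbolic} otherwise. In the second case the span is non-degenerate, so Theorem~\ref{thm:finite}(1) gives the following.
\begin{itemize}
\item[$(*)$] For each $m\ge3$ there are only finitely many connected hyperbolic admissible tuples of length $m$, up to isometry.
\end{itemize}

\subsection{Chains}

A {\bf chain} with vertices $1,\dots,M$ is a tuple of involutions whose roots have the Gram matrix of $(e_1-e_2)/\sqrt2,\dots,(e_{M-1}-e_M)/\sqrt2$, where the $e_i$ are orthonormal. Its product is the cycle $e_1\mapsto e_2\mapsto\cdots\mapsto e_M\mapsto e_1$. It is classical that Hurwitz moves are transitive on the factorizations of an $M$-cycle into $M-1$ transpositions. So any tuple of transpositions forming a tree can be transformed into a chain. Also, for any set of vertices listed in cyclic order, the chain on that set is a subtuple of a transform of the given chain. Any other root $r$ has {\bf coordinates} $b_i$, defined up to a common additive constant by $\ip r{e_i-e_j}=b_i-b_j$.

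\begin{lem}\label{lem:monomial}
Consider a connected semidefinite admissible tuple of length $m\geq10$. After scaling, its roots have the Gram matrix of a family of vectors of the forms $f_i$ and $(f_i-cf_j)/\sqrt2$, where the $f_i$ are orthonormal and $|c|=1$. The roots of the second form belong to involutions. In particular, some transform contains a chain with $m-1$ vertices.
\end{lem}

\begin{pf}
The group is finite or preserves a horosphere, so it is virtually nilpotent by the Margulis lemma. It acts irreducibly and unitarily on the span of the roots modulo the radical, which has dimension at least $m-1\ge9$. If the image is finite, then by~\cite{ST} it is a symmetric group or a monomial group.

Otherwise the identity component of its closure is a non-trivial torus of matrices of determinant one. The weight spaces of this torus are orthogonal and are permuted transitively. One of them is moved by a reflection, so they are lines, and again the group is monomial. This gives the form of the roots. Those of the second form are the edges of a connected graph with at least $m-1$ vertices, and a spanning tree gives the chain.
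\end{pf}

Comparing inner products shows that a chain with at least five vertices can sit in such a family only in the obvious way: after renumbering and rescaling, $e_i-e_j=f_i-f_j$.

\begin{lem}\label{lem:long}
For every $M$, each sufficiently long connected admissible tuple has a transform containing a chain with $M$ vertices.
\end{lem}

\begin{pf}
We may assume $M\ge10$. Take a connected subtuple $J$ of length $M+1$. By Lemma~\ref{lem:monomial} we may assume that it is hyperbolic. Move it to the front and apply Lemma~\ref{lem:spread}. Then many roots $v$ are non-orthogonal to the same root $r$ of $J$, and we scale them so that $\ip vr>0$.

Apply $(*)$ to $J$ together with any two of these roots, and use Ramsey's theorem. We obtain roots $v_1,\dots,v_L$, with $L$ as large as we like, whose reflections have the same eigenvalue $\zeta$, and such that $\ip{v_i}r=s$ and $\ip{v_i}{v_j}=c$ for $i<j$. The numbers $\zeta,s,c$ and the eigenvalue $\zeta'$ attached to $r$ lie in a finite set depending only on $M$. For large $L$ we can exclude the following cases.
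\begin{itemize}
\item If $c$ is not real, the Gram matrix of the $v_i$ has more than one negative eigenvalue. Indeed it is the sum of a scalar, a matrix of rank at most one, and a non-zero multiple of the matrix $(\sqrt{-1}\,{\rm sign}(j-i))$, whose eigenvalues are the numbers $\cot\frac{(2l-1)\pi}{2L}$.
\item If $c\ge1$, the form is non-positive on a subspace of dimension $L-1$.
\item If $c<0$, put $a=(1-\zeta)c$. The product of the $L$ reflections has trace $(1-a)^L-1+L(a+\zeta)$ on the span of the $v_i$. Since $|1-a|>1$, this has modulus greater than $L$.
\item If $c=0$, the product of the reflections in $r,v_1,\dots,v_L$ preserves the plane spanned by $r$ and $\sum v_i$. Its trace there is $\zeta+\zeta'+(1-\zeta)(1-\zeta')Ls^2$, which has modulus greater than $2$.
\end{itemize}
So $0<c<1$. The $v_i$ then form a connected positive definite tuple, and Lemma~\ref{lem:monomial} applies.
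\end{pf}

\subsection{Roots attached to a long chain}

Let $e_1,e_2,\dots$ be orthonormal vectors in a Hermitian space. Consider roots $r=b+u$, where $b=\sum b_ie_i$ is a finite sum and $u$ is orthogonal to all the $e_i$. We say that a tuple of reflections with such roots {\bf admits a tail} if, when it is followed by the chain on $1,\dots,M$, all simple words are quasi-unipotent for every $M$. This property is preserved when we delete a vertex $i$, regarding $b_ie_i$ as part of $u$.

\begin{lem}\label{lem:test}
Let $g$ be the product of a tuple that admits a tail. Let $\sigma$ be the increasing cycle on a finite set of vertices with least element $i$ and greatest element $j\geq i$. Then $c=\ip{ge_i}{e_j}$ is zero or has modulus one. In the second case
\begin{equation}\label{eq:test}
\ip{\sigma(ge_i-ce_j)}{\,g^{-1}e_j-\bar ce_i}=0.
\end{equation}
\end{lem}

\begin{pf}
Put $w=g\sigma$, and consider the rational functions
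$$
G(t)=\sum_{m\ge0}\ip{w^me_j}{e_j}\,t^m,\qquad F(t)=1-1/G(t).
$$
We have $G(0)=1$ and $G(\infty)=0$, so $F$ is non-constant and $F(0)=0$. Let $\tau_L$ be the increasing cycle on $j$ and $L$ later vertices that are fixed by $w$. Then $w\tau_L$ is the value of a simple word.

We solve $tw\tau_L\eta=\eta$ with $\ip\eta{e_j}=1$, for $t$ not an inverse eigenvalue of $w$. The coordinates of $\eta$ at the $L$ new vertices must be $t,\dots,t^L$, and the rest of $\eta$ must be $(t^L-1)(1-tw)^{-1}twe_j$. So a solution exists when $(t^L-1)(G(t)-1)=1$, that is, when $t^LF(t)=1$. For every such $t$, both $t$ and $F(t)$ are therefore roots of unity.

The number of distinct solutions tends to infinity with $L$, because multiple solutions satisfy the equation $LF+tF'=0$ of bounded degree. By Laurent's theorem $F(t)=\gamma t^m$, with $|\gamma|=1$ and $m\ge1$. So $G(t)=1/(1-\gamma t^m)$. Since $c=\ip{we_j}{e_j}$, either $c=0$, or $c=\gamma$ and $\ip{w^2e_j}{e_j}=c^2$. Finally, the left side of~\eqref{eq:test} is $\ip{w^2e_j}{e_j}-c^2$.
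\end{pf}

\begin{lem}\label{lem:tail}
If a tuple of one or two reflections admits a tail, then its roots and the $e_i$ span a positive semidefinite space.
\end{lem}

\begin{pf}
Let $R$ be one of the reflections, with root $b+u$ and eigenvalue $\zeta$. By Lemma~\ref{lem:test}, all the numbers $\delta_{ij}-(1-\zeta)\bar b_ib_j$ have modulus $0$ or $1$. So one of the following holds:
\begin{itemize}
\item[(a)] $\zeta=-1$, and all non-zero $b_i$ satisfy $|b_i|^2=1/2$;
\item[(b)] all non-zero $b_i$ satisfy $|b_i|=1$, and $|1-\zeta|=1$ if there are at least two of them.
\end{itemize}

\emph{Step 1. If $(R,R')$ admits a tail and $|b|=|b'|=1$, then $\ip u{u'}=0$.} Here $u$ and $u'$ are null. Let $i$ and $j$ be the least and greatest elements of the support of $b'$. By (a) and (b) there is a $c$ of modulus one such that $R'e_i-ce_j$ and $R'^{-1}e_j-\bar ce_i$ are multiples of $u'$, with non-zero coefficients.

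If $b_j=0$, then $R$ fixes $e_j$. So~\eqref{eq:test}, for $g=RR'$ and the set $\{i,j\}$, reads $\ip{Ru'}{u'}=0$. This gives $\ip u{u'}=0$. If $b_j\neq0$, rotate the tuple so that $R$ comes after the chain, and move $R$ back past the chain. This replaces $(R,R')$ by $(R',R'')$, where $R''$ has root $\sum b_le_{l+1}+u$. The greatest element of the new support exceeds $j$, so we are in the previous case.

\emph{Step 2. We have $|b|\le1$.} Suppose not. In case (a), delete vertices until the support is $\{1,2,3\}$, so that $\ip uu=-1/2$. Apply~\eqref{eq:test} to $g=R$ and the set $\{1,2,3\}$. Both $Re_1-ce_3$ and $R^{-1}e_3-\bar ce_1$ are non-zero multiples of $b_2e_2+u$. So $\ip{b_2e_3+u}{b_2e_2+u}=0$, which is false.

In case (b), delete vertices until the support is $\{1,2\}$. We have $(1\,2)(2\,3)=(2\,3)(1\,3)$. Moving $(2\,3)$ past $R$ shows that the pair $(R(2\,3)R^{-1},R)$ admits a tail, on the vertices $1,3,4,\dots$. For these vertices both roots have coordinate vectors of norm one. Their remaining parts are
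$$
\bigl(e_2-(1-\zeta)\bar b_2u'\bigr)/\sqrt2\qquad\text{and}\qquad u'=b_2e_2+u.
$$
The inner product of these two vectors is $\bar b_2/\sqrt2\neq0$, contradicting Step~1.

\emph{Step 3.} Step~2 proves the lemma for one reflection, and Step~1 proves it for two reflections with $|b|=|b'|=1$. Suppose that one of two roots has $|b|^2=1/2$. It has the form $(e_i-f)/\sqrt2$ up to scale, where $f$ is a unit vector orthogonal to the $e_l$. Move this reflection next to the chain, and absorb it into a chain with the additional vertex $f$. This does not change the span, and leaves a single reflection admitting a tail.

There remains the case where some root has $b=0$. If the two roots are orthogonal, the result follows from Step~2. If both have $b=0$ there is nothing attached to the chain; this case is excluded from the statement by the convention, in force below, that at least one root is non-orthogonal to the chain. Otherwise a Hurwitz move makes both coordinate vectors non-zero, and we are in one of the cases already treated.
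\end{pf}

Thus Lemma~\ref{lem:tail} is asserted, and used, only for tuples with at least one root non-orthogonal to the chain.

\begin{prop}\label{prop:local}
For every $m$ there is an $M$ with the following property. Suppose that an admissible tuple consists of one or two reflections followed by a chain with at least $M$ vertices, and that each of their roots is non-orthogonal to the chain. Then these reflections, together with the chain on any $m$ of the vertices, form a semidefinite tuple.
\end{prop}

\begin{pf}
Suppose that there are counterexamples with arbitrarily long chains. Adding at most four vertices, we get a set $S$ of bounded size on which the tuple is connected and hyperbolic. Apply $(*)$ to $S\cup\{x\}$ for each further vertex $x$. After normalizing the roots and the additive constants by means of $S$, the coordinates at $x$ lie in a fixed finite set.

So there are arbitrarily many vertices which have the same coordinates and lie between the same two cyclically consecutive elements of $S$. Delete all other vertices outside $S$, renumber so that $S$ comes first, and subtract the common coordinates. Only finitely many configurations on $S$ can result, so one of them occurs with chains of every length. It admits a tail, which contradicts Lemma~\ref{lem:tail}.
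\end{pf}

\subsection{End of the proof}

\mbox{}\medskip

\begin{pf} (of Theorem~\ref{thm:finite}(2))
Consider an irreducible admissible tuple of length $n+1$, with $n$ large. Among the chains contained in its transforms, choose one with the largest number $M$ of vertices. By Lemma~\ref{lem:long}, $M$ is large. Move this chain to the back, and use Lemma~\ref{lem:spread} to make every other root non-orthogonal to it.

Take one or two of the other roots, and between 10 and 20 vertices on which the coordinates of each of them are non-constant. The resulting tuple is connected, and it is semidefinite by Proposition~\ref{prop:local}. So it has the form given in Lemma~\ref{lem:monomial}, with the chain in the obvious position.

In particular, on any such set of vertices the coordinates of a root $r$ are constant apart from at most two exceptions. The same is then true on the whole chain, and we normalize the constant to be zero. Let $b(r)$ be the resulting coordinate vector. Choosing vertices that include its support, we see that either $|b(r)|=1$, or $r$ belongs to an involution and has a single non-zero coordinate, of modulus $1/\sqrt2$. In the second case $r$ and the chain form a tree with $M+1$ vertices, which contradicts the choice of $M$.

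So $|b(r)|=1$ for every $r$. For two roots $r,r'$, choose vertices that include both supports. In the model of Lemma~\ref{lem:monomial} these roots are then $b(r)$ and $b(r')$, so $\ip r{r'}=\ip{b(r)}{b(r')}$. Hence the Gram matrix of all $n+1$ roots is positive semidefinite. This is impossible, since the roots span $V$.
\end{pf}

\end{document}
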